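\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title[A uniform Fermi golden rule for quantum graphs]
{A uniform Fermi golden rule for quantum graphs and the density of narrow resonances}
\author{Claude}
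\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Fermi golden rule for embedded eigenvalues of any multiplicity on a quantum graph, with error bounds that are uniform in the energy and in the graph. We also show that quasimodes with error $\epsilon$ produce as many resonances within distance $C\epsilon$, which answers a question of Lee and Zworski. Finally, for rationally independent lengths we show that the density of resonances within $\epsilon$ of the real axis is asymptotic to $C\epsilon^{d/2}|\log\epsilon|^\nu$, and we compute $d$ from the graph. This proves a corrected form of a conjecture of Colin de Verdi\`ere and Truc, whose original form is false.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

An eigenfunction of a quantum graph can vanish on whole edges, so graphs with infinite leads often have eigenvalues embedded in the continuous spectrum. A change of the lengths typically turns them into resonances. Lee--Zworski \cite{LZ} found the rate of decay when the eigenvalue is simple, and observed that their result is not uniform in the energy or in the lengths. In this paper we allow any multiplicity and make the rule uniform. We then combine it with an upper bound of a different kind to count the resonances near the real axis.

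Let $G$ be a finite connected graph without loops; multiple edges are allowed. It has $K\geq1$ infinite leads and a set $E$ of $M\geq1$ finite edges, with lengths $\ell_m$ and total length $L$. The operator $P$ acts as $-\partial_x^2$ on functions that are $H^2$ on edges and leads, are continuous, and have outgoing derivatives adding up to zero at each vertex. A number $\lambda\neq0$ is a resonance, $\lambda\in\Res(P)$, if $Pu=\lambda^2u$ has a non-zero solution which is a multiple of $e^{i\lambda x}$ on every lead. These numbers are the non-zero poles of the continued resolvent \cite[Chapter 4]{DZ}. We count them as zeros of the secular determinant \eqref{eq:sec}, and we write $D(\lambda,r)$ for an open disc.

For $\lambda>0$ and $1\le k\le K$, let $e^k(\lambda)$ be the generalized eigenfunction equal to $\delta_{jk}e^{-i\lambda x}+s_{jk}(\lambda)e^{i\lambda x}$ on the $j$th lead. It is analytic in $\lambda$, also across embedded eigenvalues, and the matrix $(s_{jk})$ is unitary; see \cite[\S1]{LZ} and \cite[\S4.4]{DZ}.

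For $a\in\RR^E$ let $P_a$ be the operator with lengths $e^{-a_m}\ell_m$. If $u$ and $w$ solve $-u''=\lambda^2u$ on each edge, we put
\[
b_a(u,w):=\frac1{2\lambda}\sum_{m\in E}a_m\ell_m\big(u_m'\bar w_m'+\lambda^2u_m\bar w_m\big).
\]
Each bracket is constant along its edge. On $\mathcal E:=\ker_{L^2}(P-\lambda^2)$ we define $A(a):\mathcal E\to\mathcal E$ and $F(a):\mathcal E\to\CC^K$ by
\[
\langle A(a)u,w\rangle=b_a(u,w),\qquad F_k(a)u=b_a(u,e^k(\lambda)).
\]

\begin{theo}\label{t:1}
There are absolute constants $c,C>0$ with the following property. Suppose that $\lambda>0$, that $\dim\mathcal E=n\geq1$, and that $\lambda$ is the only resonance of $P$ in $D(\lambda,r)$, where $0<r\le\lambda$. Put
\[
\tau:=L+2M/r,\qquad \delta:=\lambda\max_m|a_m|.
\]
For $\delta\le c/\tau$, the resonances of $P_a$ in $D(\lambda,1/(12\tau))$ are, with multiplicities, the eigenvalues $\lambda_1(a),\dots,\lambda_n(a)$ of
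\begin{equation}\label{eq:H}
H(a)=\lambda+\mathcal A(a)-\tfrac i2\mathcal F(a)^*\mathcal F(a).
\end{equation}
Here $\mathcal A(a)=\mathcal A(a)^*:\mathcal E\to\mathcal E$ and $\mathcal F(a):\mathcal E\to\CC^K$ are real analytic in $a$, and
\begin{equation}\label{eq:err}
\|\mathcal A(a)-A(a)\|\le C\tau\delta^2,\qquad
\|\mathcal F(a)-F(a)\|_{\HS}\le C\tau^{3/2}\delta^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\begin{gathered}
|\lambda_j(a)-\lambda|\le C\delta,\qquad 0\le-\Im\lambda_j(a)\le C\tau\delta^2,\\
\Big|\sum_{j=1}^n\Im\lambda_j(a)+\tfrac12\|F(a)\|^2_{\HS}\Big|\le C\tau^2\delta^3 .
\end{gathered}
\end{equation}

Let $a(t)$ be a smooth curve with $a(0)=0$, let dots denote derivatives at $t=0$, and let $\Pi_\mu$ be the projection onto an eigenspace $\ker(A(\dot a)-\mu)$. Then $\operatorname{rank}\Pi_\mu$ of the resonances have the form $\lambda+t\mu+\frac12t^2\omega_j+o(t^2)$, where the $\omega_j$ are the eigenvalues of
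\[
\Pi_\mu\big(\ddot{\mathcal A}-iF(\dot a)^*F(\dot a)\big)\Pi_\mu
\]
on that eigenspace and $\ddot{\mathcal A}=\partial_t^2\mathcal A(a(t))|_{t=0}$ is given in \eqref{eq:A2}. If $\mu$ is simple, with normalized eigenvector $u$, then the corresponding resonance is smooth in $t$ and
\begin{equation}\label{eq:FGR}
\Im\ddot\lambda=-\sum_{k=1}^K|F_k(\dot a)u|^2 .
\end{equation}
\end{theo}

For $n=1$, an integration by parts on each edge identifies \eqref{eq:FGR} with \cite[Theorem 1]{LZ}. Exner--Lipovsk\'y \cite{EL} gave second order formulas for a single resonance under general vertex conditions, and the rule was tested on microwave networks in \cite{LLBS}. Expansions at a degenerate embedded eigenvalue are classical in abstract settings; see Howland \cite{Ho}. The main point of Theorem \ref{t:1} is that its range of validity and its errors are governed by the single quantity $\tau$, at all energies and on all graphs. The proof is in \S\ref{s:1}, followed by an example.

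The next theorem needs no information about nearby resonances. Let $\mathcal H_R$ be the space of $L^2$ functions that vanish for $x>R$ on each lead.

\begin{theo}\label{t:2}
Let $\lambda_0,R>0$. Suppose that $\|(P-\lambda_0^2)u\|\le\epsilon\|u\|$ for all $u$ in an $n$-dimensional subspace of $\mathcal H_R\cap\mathcal D(P)$, where
\[
0<\epsilon<\min\Big(\frac{\lambda_0}{12(L+KR)},\ \frac{\lambda_0^2}{24(M+K)}\Big).
\]
Then $P$ has at least $n$ resonances in $D\big(\lambda_0,\,24(M+K)\epsilon/\lambda_0\big)$.
\end{theo}

Using the method of Tang--Zworski \cite{TZ} and Stefanov \cite{St}, the radius $\epsilon^\gamma$, $\gamma<1$, was obtained in \cite[Theorem 2]{LZ} for compact sets of energies and lengths. The remarks after that theorem ask whether $C\epsilon$ is possible. The order $\epsilon/\lambda_0$ is optimal, as one sees by using an eigenfunction as a quasimode at a nearby energy.

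We now fix rationally independent lengths and consider the density of narrow resonances,
\[
\mathcal N(\epsilon):=\lim_{s\to\infty}s^{-1}\,\#\{\lambda\in\Res(P):0<\Re\lambda\le s,\ \Im\lambda\ge-\epsilon\}.
\]
Leads count towards the degree of a vertex, and a \emph{leaf} is a vertex of degree one. A \emph{trap} is a cycle, or a path joining two leaves. For $X\subset E$, let $\partial X$ be the set of vertices that meet both an edge of $X$ and an edge or lead outside $X$. Let $g$ be the least number of edges in a cycle, and put
\[
\kappa:=\min\{|\partial X|:X\subset E\text{ contains a trap}\},
\]
with $\min\emptyset=\infty$ in both cases. Thus $\kappa$ is the number of vertices needed to separate a trap from the leads. Finally, let $W\subset\TT^E=(\RR/2\pi\ZZ)^E$ be the set of lengths modulo $2\pi$ for which $1$ is an eigenvalue of $P$. Let $W^o$ be the subset where this eigenvalue is simple.

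\begin{theo}\label{t:3}
Suppose that $G$ contains a trap and has no vertex of degree two, and that the $\ell_m$ are rationally independent. Then the limit $\mathcal N(\epsilon)$ exists, and there are $C>0$ and an integer $\nu\geq0$ such that
\begin{equation}\label{eq:law}
\mathcal N(\epsilon)\sim C\epsilon^{d/2}\big(\log(1/\epsilon)\big)^\nu,\quad\epsilon\to0+,\qquad d:=\min(g-1,\kappa).
\end{equation}
In addition, $\dim W^o=M-1-d$. There are graphs for which $\nu$ is arbitrarily large.
\end{theo}

Power laws for narrow resonances were predicted by Gnutzmann--Schanz--Smilansky \cite{GSS}. Colin de Verdi\`ere--Truc \cite{CT} showed that graphs without traps have a resonance free strip. For the other graphs they proved the lower bound $C\epsilon^{d(G)/2}$, where $d(G):=M-1-\dim W^o$, and they singled out the upper bound as their main open question. Their Conjecture 1.1 (in the numbering of the arXiv version) states that
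\begin{equation}\label{eq:conj}
\mathcal N(\epsilon)\sim C\epsilon^{d(G)/2},\qquad d(G)=\min(g(G)-1,\#V_0).
\end{equation}
Here $g(G)$ is the least number of edges in a trap and $V_0$ is the set of vertices carrying leads. Theorem \ref{t:3} shows that $d(G)/2$ is the correct power. The examples at the end of \S\ref{s:3} show that both assertions in \eqref{eq:conj} fail as stated.

\medskip\noindent
{\bf Remarks.} 1. Theorem \ref{t:3} is a global counterpart of Theorem \ref{t:1}. The uniform golden rule gives a resonance of width $O(\eta^2)$ whenever $\lambda\ell$ is within $\eta$ of a fixed compact part of $W^o$. The upper bound shows that all other narrow resonances, including those where the golden rule degenerates, can change the count by logarithmic factors at most.

\noindent
2. We do not determine $\nu$ or $C$ in \eqref{eq:law}.

\section{A dissipative operator on the bonds}\label{s:D}

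We use the bond scattering formalism of Kottos--Smilansky \cite{KS}. Each finite edge gives two oriented \emph{bonds} $b\simeq[0,\ell_b]$. At a vertex of degree $k$, incoming amplitudes are mapped to outgoing ones by the unitary matrix $(2/k-\delta_{ij})_{i,j}$. Together these matrices form a unitary map $\Sigma$ from the amplitudes at the ends of bonds and the incoming amplitudes on leads to the amplitudes at the beginnings of bonds and the outgoing amplitudes on leads. Write $\Sigma(y,0)=(Uy,Ty)$, so that $U^*U+T^*T=I$. The resonances are the non-zero roots of
\begin{equation}\label{eq:sec}
\Delta(\lambda\ell)=0,\qquad \Delta(\alpha):=\det(I-Ue^{i\alpha}),
\end{equation}
where a vector indexed by $E$ acts diagonally on bonds.

On $\mathcal K:=\bigoplus_bL^2(0,\ell_b)$ we define
\[
\DD=-i\partial_x,\qquad\mathcal D(\DD)=\{f\in H^1:f(0)=Uf(\ell)\}.
\]
This is a version of the generator of the Lax--Phillips semigroup \cite{LP}. Integration by parts gives
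\begin{equation}\label{eq:diss}
\Im\langle\DD f,f\rangle=-\tfrac12|Tf(\ell)|^2 .
\end{equation}
With $V(z)h(x):=i\int_0^xe^{iz(x-y)}h(y)\,dy$ on each bond, the resolvent of $\DD$ is
\begin{equation}\label{eq:res}
\mathcal R(z)h=V(z)h+e^{izx}(I-Ue^{iz\ell})^{-1}U\,(V(z)h)(\ell).
\end{equation}
It is a Hilbert--Schmidt operator. The second term has rank at most $2M$, and its trace is $-\partial_z\log\Delta(z\ell)$. Taking residues, we see that the non-zero eigenvalues of $\DD$, with their algebraic multiplicities, are the resonances of $P$. By \eqref{eq:diss}, for $\Im z>0$ we have $\Im\mathcal R(z)\geq0$ and $\|\mathcal R(z)\|\le1/\Im z$.

The following estimate is the source of uniformity in Theorems \ref{t:1} and \ref{t:2}. Its model is the linear resolvent bound of Davies--Simon \cite{DS} for finite matrices; see also the work of Nikolski cited there.

\begin{prop}\label{p:red}
Let $\lambda\in\RR$, $r>0$ and $\tau=L+2M/r$. Let $\mathcal K_0$ be the sum of the generalized eigenspaces of $\DD$ for the eigenvalues in $D(\lambda,r)$, and let $Q$ be the orthogonal projection onto $\mathcal K_0^\perp$. Then $S(z):=Q\mathcal R(z)$ is holomorphic in $D(\lambda,r)$, and
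\[
\|S(\lambda)\|\le6\tau,\qquad\tr\Im S(\lambda)\le4\tau .
\]
\end{prop}

\begin{proof}
The singular parts of $\mathcal R$ in the disc have range in $\mathcal K_0$, so $S$ is holomorphic there. Since $\mathcal K_0$ is invariant, $S=Q\mathcal RQ$, and $Q$ intertwines $S$ with the restriction of $\mathcal R$ to the complementary spectral subspace. Hence $S$ satisfies the resolvent identity, and the non-zero eigenvalues of $S(z)$ are $(\lambda_j-z)^{-1}$, where $\lambda_j$ runs over the eigenvalues of $\DD$ outside the disc.

Put $z=\lambda+ir$. On each bond, $\Im V(z)$ has the positive definite kernel $\frac12e^{i\lambda(x-y)-r|x-y|}$, so its total trace is $L$. The quadratic form of $\Im(\mathcal R(z)-V(z))$ is at most $1/r$, and it vanishes on a subspace of codimension at most $2M$. Thus
\[
\tr\Im S(z)\le\tr\Im\mathcal R(z)\le\tau .
\]
Let $\gamma_j=-\Im\lambda_j\geq0$. Evaluating the non-negative operator $\Im S(z)$ on a Schur system for $S(z)$ gives $\sum(\gamma_j+r)|\lambda_j-z|^{-2}\le\tau$. Since $|\lambda_j-z|\le2|\lambda_j-\lambda|$,
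\[
\sum_j\frac{\gamma_j+r}{|\lambda_j-\lambda|^2}\le4\tau .
\]
The operators $S(\lambda)-S(z)$ and $S(\lambda)^2$ are of trace class. Lidskii's theorem for the first of them gives
\[
\tr\Im S(\lambda)=\tr\Im S(z)+\sum_j\Big(\frac{\gamma_j}{|\lambda_j-\lambda|^2}-\frac{\gamma_j+r}{|\lambda_j-z|^2}\Big)\le\tau+3\tau .
\]
Also $\Im S(\lambda)\geq0$ by continuity. Lidskii's theorem for the second operator, and $1/r\le\tau/2$, now give
\[
\|S(\lambda)\|_{\HS}^2=\Re\tr S(\lambda)^2+2\|\Im S(\lambda)\|^2_{\HS}\le4\tau/r+32\tau^2\le34\tau^2 .\qedhere
\]
\end{proof}

For $\lambda>0$ and a function $u$ on $G$, define $(\iota u)_b:=\frac12(u+\partial_xu/(i\lambda))$, the derivative being taken along $b$. Then
\begin{equation}\label{eq:iota}
\begin{gathered}
(-i\partial_x-\lambda)\iota u=\frac{-u''-\lambda^2u}{2\lambda}\quad\text{on each bond},\\
\langle a\iota u,\iota w\rangle=\frac12\sum_{m\in E}a_m\int_0^{\ell_m}(u\bar w+\lambda^{-2}u'\bar w')\,dx .
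\end{gathered}
\end{equation}
The vertex conditions for $u$ say that the boundary values of $\iota u$, together with the corresponding amplitudes on the leads, are related by $\Sigma$. In particular, $\iota u\in\mathcal D(\DD)$ if $u\in\mathcal D(P)$ vanishes on the leads.

\section{Proof of Theorem \ref{t:1}}\label{s:1}

By \eqref{eq:diss} and \eqref{eq:iota}, $\iota$ maps $\mathcal E$ isometrically onto $\ker(\DD-\lambda)$, and we identify the two spaces. Since $\|\mathcal R(\lambda+is)\|\le1/s$, the pole at $\lambda$ is simple. Its Riesz projection $\Pi$ has norm one, and so is orthogonal. Put $S=S(\lambda)$. Then
\[
\mathcal R(z)=(\lambda-z)^{-1}\Pi+S\big(I-(z-\lambda)S\big)^{-1}.
\]

We first express the dissipation in terms of $\varphi^k:=\iota e^k(\lambda)$. For $f\in\mathcal D(\DD)$, integration by parts and the unitarity of $\Sigma$ give
\begin{equation}\label{eq:pair}
\langle(\DD-\lambda)f,\varphi^k\rangle
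=-i\langle f(\ell),\varphi^k(\ell)\rangle+i\langle f(0),\varphi^k(0)\rangle
=-i\langle Tf(\ell),s_{\bullet k}\rangle .
\end{equation}
The scattering matrix is unitary, so \eqref{eq:diss} becomes
\begin{equation}\label{eq:opt}
-2\Im\langle\DD f,f\rangle=\sum_k|\langle(\DD-\lambda)f,\varphi^k\rangle|^2 .
\end{equation}
If $f\in\mathcal E$, then $Tf(\ell)=0$. Applying \eqref{eq:pair} at nearby energies and passing to the limit gives $\varphi^k\perp\mathcal E$. Taking $f=Sh$ in \eqref{eq:opt} now yields $2\Im\langle Sh,h\rangle=\sum_k|\langle h,\varphi^k\rangle|^2$. By Proposition \ref{p:red},
\begin{equation}\label{eq:phi}
\sum_k\|\varphi^k\|^2\le8\tau .
\end{equation}

After rescaling the bonds, the operator $\DD$ for the lengths $e^{-a_m}\ell_m$ becomes $e^a\DD$, with the same domain. We allow complex $a$ with $\lambda\max|a_m|\le c_0/\tau$, where $c_0$ is a small absolute constant. Note that $\lambda\tau\geq2$. On the circle $|z-\lambda|=1/(12\tau)$, Proposition \ref{p:red} gives
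\[
\|\mathcal R(z)\|\le12\tau,\qquad\|(\DD-\lambda)\mathcal R(z)\|\le2,\qquad\|\DD\mathcal R(z)\|\le13\lambda\tau .
\]
So $(e^a\DD-z)^{-1}=\mathcal R(z)(I+(e^a-1)\DD\mathcal R(z))^{-1}$ exists on this circle. The Riesz projection $\Pi_a$ for the circle is holomorphic in $a$, has rank $n$, and satisfies
\[
\|\Pi_a-\Pi\|\le C\tau\delta,\qquad\|(\DD-\lambda)\Pi_a\|\le C/\tau .
\]
In particular $\Gamma_a:=\Pi\,\Pi_{\bar a}^*e^{-a}\Pi_a|_{\mathcal E}$ is within $\frac12$ of the identity. We define holomorphic families
\[
J_a:=\Pi_a\Gamma_a^{-1/2}:\mathcal E\to\mathcal K,\qquad H(a):=J_{\bar a}^*\DD J_a,\qquad
\mathcal F_k(a)u:=-\langle(\DD-\lambda)J_au,\varphi^k\rangle .
\]
The range of $J_a$ is that of $\Pi_a$, and $J_{\bar a}^*e^{-a}J_a=I$. Hence
\begin{equation}\label{eq:int}
e^a\DD J_a=J_aH(a),\qquad H(a)-\lambda=J_{\bar a}^*(\DD-\lambda e^{-a})J_a .
\end{equation}
For real $a$, the first identity shows that the eigenvalues of $H(a)$ are the resonances inside the circle. By \eqref{eq:opt}, $\Im H(a)=-\frac12\mathcal F(a)^*\mathcal F(a)$. This proves \eqref{eq:H} with $\mathcal A=\Re H-\lambda$.

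On the whole complex polydisc, \eqref{eq:phi} and \eqref{eq:int} give
\[
\|H(a)-\lambda\|\le C/\tau,\qquad\|\mathcal F(a)\|_{\HS}\le C\tau^{-1/2},
\]
and both functions vanish at $a=0$. Let $J^{(1)}$ and $H^{(1)}$ be the terms linear in $a$. The first identity in \eqref{eq:int} gives $(\DD-\lambda)J^{(1)}=H^{(1)}-\lambda a$ on $\mathcal E$. Applying $\Pi$ shows that $H^{(1)}=\lambda\Pi a$. Pairing with $\varphi^k$ shows that the linear term of $\mathcal F_k(a)u$ is $\lambda\langle au,\varphi^k\rangle$. By \eqref{eq:iota}, these linear terms are $A(a)$ and $F_k(a)u$.

Cauchy's estimates on the complex line through $a$ now give \eqref{eq:err} for $\delta\le c_0/(2\tau)$. They also give $\|H(a)-\lambda\|\le C\delta$ and $\|F(a)\|_{\HS}\le C\tau^{1/2}\delta$. Since $\Im\lambda_j\le0$ and $\sum\Im\lambda_j=-\frac12\|\mathcal F(a)\|_{\HS}^2$, we obtain \eqref{eq:sum}.

To find the quadratic term, note that $\Pi_a\Pi=\Pi-\lambda Sa\Pi+O(|a|^2)$ and $\Gamma_a=I-\Pi a+O(|a|^2)$. So $J^{(1)}=\frac12\Pi a-\lambda Sa$. We substitute this in the second identity in \eqref{eq:int}. The second order part of $J_a$ does not contribute, because $\Pi$ annihilates $\DD-\lambda$ on both sides. The result is
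\begin{equation}\label{eq:A2}
\ddot{\mathcal A}=A(\ddot a)+\Pi\big(2\lambda\,\dot a\Pi\dot a-\lambda\dot a^2-2\lambda^2\dot a(\Re S)\dot a\big)\Pi .
\end{equation}
Finally, the matrix
\[
t^{-1}\big(H(a(t))-\lambda\big)=A(\dot a)+\tfrac t2\big(\ddot{\mathcal A}-iF(\dot a)^*F(\dot a)\big)+O(t^2)
\]
is smooth in $t$, and $A(\dot a)$ is self-adjoint. First order perturbation theory for a semisimple eigenvalue \cite[Chapter II, \S5.4]{Ka} gives the remaining statements. \qed

\medskip\noindent
{\bf Example 1.} Join two vertices by $M\geq2$ edges of length one, and attach a lead to each vertex. For $\lambda\in\pi\mathbb N$ the eigenfunctions are $u_m=\sqrt2\,c_m\sin\lambda x$ with $\sum c_m=0$, so $n=M-1$. On every edge $e^k=\pm\cos\lambda x\pm(i/M)\sin\lambda x$. Hence
\[
\langle A(a)u,u\rangle=\lambda\sum a_m|c_m|^2,\qquad |F(a)u|^2=\lambda^2M^{-2}\Big|\sum a_mc_m\Big|^2 .
\]
If the $\dot a_m$ are distinct, the eigenvalues of $A(\dot a)$ are $\lambda\xi$, where $\xi$ is one of the $M-1$ roots of $\sum(\dot a_m-\xi)^{-1}=0$. The eigenvectors have $c_m$ proportional to $(\dot a_m-\xi)^{-1}$. We obtain $M-1$ smooth resonances with
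\[
\dot\lambda=\lambda\xi,\qquad\Im\ddot\lambda=-\lambda^2\Big(\sum_m(\dot a_m-\xi)^{-2}\Big)^{-1}.
\]

\section{Proof of Theorem \ref{t:2}}

We insert a vertex at $x=R$ on each lead. This changes neither $P$ nor the determinant in \eqref{eq:sec}, since the new bonds add only zero rows or zero columns to $U$. The numbers $M$ and $L$ become $M+K$ and $L+KR$, and the quasimodes now vanish on the leads. We use $\iota$ with $\lambda=\lambda_0$. By \eqref{eq:iota}, $f=\iota u$ satisfies
\[
\|f\|^2\geq\tfrac12\|u\|^2,\qquad\|(\DD-\lambda_0)f\|^2=\tfrac12\lambda_0^{-2}\|(P-\lambda_0^2)u\|^2 .
\]
So $\|(\DD-\lambda_0)f\|\le\lambda_0^{-1}\epsilon\|f\|$ on an $n$-dimensional space.

Apply Proposition \ref{p:red} with $r=24(M+K)\epsilon/\lambda_0<\lambda_0$. If the disc contained fewer than $n$ resonances, this space would contain a unit vector $f\perp\mathcal K_0$. Then $f=Qf=S(\lambda_0)(\DD-\lambda_0)f$, and
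\[
1\le6\Big(L+KR+\frac{2(M+K)}r\Big)\frac{\epsilon}{\lambda_0}=\frac{6(L+KR)\epsilon}{\lambda_0}+\frac12<1 .
\]
This is a contradiction. \qed

\section{Phases which admit quasimodes}\label{s:Q}

This section contains the estimate behind the upper bound in Theorem \ref{t:3}. For the sake of an induction, we allow vertices of degree two here, provided that they carry a lead. Constants may depend on $G$. We write $\asymp$ for comparability up to constants, and $\lessapprox$ for an inequality up to a factor $C(\log(2+1/\eta))^C$. A \emph{pendant} edge is an edge ending at a leaf.

The possible Cauchy data at a vertex $v$ form the real vector space
\[
\Lambda_v:=\Big\{(z_{v,m})_{m\ni v}=(u+ip_m)_{m\ni v}:\ u,p_m\in\RR,\ \sum p_m=0\Big\},
\]
where $m$ runs over the edges and leads at $v$. We give it the measure $du\,\delta(\sum p_m)\,dp$. On $\Lambda=\prod_v\Lambda_v$ we use the norm $|z|=\max|z_{v,m}|$. Let $\mathcal Q_\eta(G)$ be the set of $\alpha\in\TT^E$ for which some $z\in\Lambda$ with $|z|=1$ satisfies
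\begin{equation}\label{eq:Q}
|z_{v,m}-e^{i\alpha_m}\bar z_{w,m}|\le\eta\ \text{ on each edge $m=vw$},\qquad|z_{v,m}|\le\eta\ \text{ on each lead}.
\end{equation}
With $\eta=0$ these relations describe the eigenfunctions with eigenvalue $1$ for the lengths $\alpha$, so $\mathcal Q_0=W$.

\begin{prop}\label{p:Q}
If $d$ is an integer with $1\le d\le\min(g-1,\kappa)$, then $|\mathcal Q_\eta(G)|\lessapprox\eta^{d+1}$.
\end{prop}

Note that $d=1$ is always allowed. We will bound the volume by a product of operator norms, one for each vertex. These norms depend on an orientation of the edges, which has to be chosen well at all scales simultaneously.

\subsection{Estimates at a vertex}

\begin{lemm}\label{l:sub}
Let $k\geq3$ and $\mathcal B=\{x\in\RR^k:A_j\le|x_j|\le2A_j\}$, where $A_j>0$. For $y\in\RR$ and $\theta>0$,
\[
\int_{\mathcal B\cap\{|\sum1/x_j|\le\theta/A_{\min}\}}\delta\Big(y-\sum x_j\Big)dx\le C_k\,\theta\log(2+1/\theta)\,A_{\max}^{-1}\prod A_j .
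\]
\end{lemm}

\begin{proof}
Say $A_1=A_{\max}$ and $A_k=A_{\min}$, and eliminate $x_1$. If $A_1\geq4A_k$, the derivative of $\sum1/x_j$ in $x_k$ has size $|x_1^{-2}-x_k^{-2}|\asymp A_k^{-2}$, and the bound follows.

Otherwise we rescale to the compact set $1\le|x_j|\le8$. At a critical point of $\sum1/x_j$ on a hyperplane $\sum x_j=y$, all $|x_j|$ are equal. The Hessian there is a non-zero multiple of a form $\sum\pm\xi_j^2$ restricted to $\sum\xi_j=0$. Its rank is at least $k-2$, and equals $k-1$ if $k$ is odd, so it is at least two. By the Morse lemma with parameters, the function is locally $\pm\xi_1^2\pm\xi_2^2$ plus a function of $y$ and the other coordinates. This gives the bound $C\theta\log(2+1/\theta)$ near critical points. Near the other points we have the bound $C\theta$.
\end{proof}

Let $\chi_n(z)$ be the indicator function of $||z|-n|\le2$. Consider a vertex of degree $k$, with weights $1\le R_j\le C/\eta$ on its edges and leads. For positive integers $n_j\asymp R_j$ put
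\[
\Theta_v(n_1,\dots,n_k):=\prod_jR_j^{-1/2}\int_{\Lambda_v}\prod_j\chi_{n_j}(z_j)\,dz .
\]
For $S\subset\{1,\dots,k\}$ let $R_S=\max_{j\in S}R_j$, with the convention $R_\emptyset=R_{\min}$.

\begin{lemm}\label{l:vert}
Suppose that $k\neq2$, or that $S$ and $S^c$ are both non-empty. As the kernel of an operator from $\ell^2$ in the variables $n_S$ to $\ell^2$ in the variables $n_{S^c}$,
\[
\|\Theta_v\|\lessapprox R_{\min}\,(R_SR_{S^c})^{-1/2}.
\]
\end{lemm}

\begin{proof}
The function $\mu_u(n):=\int\chi_n(u+ip)\,dp$ vanishes for $|u|>n+2$ and is at most $Cn^{1/2}(1+|n-|u||)^{-1/2}$. Therefore
\begin{equation}\label{eq:mu}
\sum_{n\asymp R_j}\mu_u(n)^2\lessapprox R_j,\qquad\int_{|u|\le t}\mu_u(n)\,du\le Ct .
\end{equation}

Suppose first that $S$ and $S^c$ are non-empty. For $f\geq0$ put
\[
\Phi_f(u,q):=\sum_{n_S}f(n_S)\int\delta\Big(q-\sum_Sp_j\Big)\prod_S\chi_{n_j}(u+ip_j)\,dp_S .
\]
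Choose $i\in S$ with $R_i=R_S$, and eliminate $p_i$. Apply Minkowski's inequality in the other $p_j$, and then the Cauchy--Schwarz inequality in the other $n_j$. The supports of the $\chi_n$ have bounded overlap, so the first bound in \eqref{eq:mu} gives
\[
\|\Phi_f(u,\cdot)\|_{L^2}^2\lessapprox R_S^{-1}\prod_SR_j\,\sum_{n_S}f(n_S)^2\mu_u(n_i).
\]
By the second bound, the integral of this over $|u|\le CR_{\min}$ is $\lessapprox R_{\min}R_S^{-1}\prod_SR_j\,\|f\|^2$. The same holds for a function $h\geq0$ of $n_{S^c}$. Since
\[
\langle\Theta_vf,h\rangle=\prod R_j^{-1/2}\int_{|u|\le CR_{\min}}\int\Phi_f(u,q)\Phi_h(u,-q)\,dq\,du,
\]
the claim follows from the Cauchy--Schwarz inequality.

If $S$ or $S^c$ is empty, we must show that $\sum_n\Theta_v(n)^2\lessapprox R_{\min}/R_{\max}$. For $k=1$ this holds because $\Theta_v\le CR_1^{-1/2}$. Let $k\geq3$. The sum is at most $C|\Omega|/\prod R_j$, where
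\[
\Omega=\{(z,z')\in\Lambda_v^2:\ ||z_j|-|z_j'||\le4,\ \ 1+|z_j|\asymp1+|z'_j|\asymp R_j\ \text{ for all }j\}.
\]
Write $z_j-z_j'=x_0+ix_j$ and $z_j+z_j'=y_0+iy_j$. On $\Omega$ we have $|x_0y_0+x_jy_j|\le CR_j$ for $1\le j\le k$. For fixed $x$, these $k$ linear forms in $y\in\Lambda_v$ have determinant $\pm\mathcal J(x)$, where
\[
\mathcal J(x)=x_0x_1\cdots x_k\sum_{j=1}^k1/x_j .
\]
Also $|y|\le C/\eta$. So the slice of $\Omega$ over $x$ has volume at most $C\prod R_j/(|\mathcal J(x)|+\eta^k)$.

Say $R_1=R_{\max}$. If $R_1/R_{\min}$ is large, then $|u|\le CR_{\min}$ forces $|p_1|\asymp R_1$, and so $|x_1|+|y_1|\asymp R_1$. The symmetry $z'\mapsto-z'$ exchanges $x$ and $y$, so we may assume that $|x_1|\asymp R_1$. In all cases we may therefore assume that
\[
\min_{j\geq1}|x_j|\,\big/\max_{j\geq1}|x_j|\le CR_{\min}/R_{\max}.
\]
It remains to integrate $(|\mathcal J|+\eta^k)^{-1}$ over such $x$. The region where some $|x_j|$, $0\le j\le k$, is below $\eta^{3k}$ contributes $O(\eta^{k+1})$, which is negligible. The rest is covered by $\lessapprox1$ dyadic boxes $|x_j|\asymp A_j$. Let $A_{\min}$ and $A_{\max}$ refer to $j\geq1$, and put $\theta=A_{\min}|\sum1/x_j|$. On such a box,
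\[
|\mathcal J|+\eta^k\geq C^{-1}A_0A_1\cdots A_kA_{\min}^{-1}(\theta+\eta^{2k}).
\]
Lemma \ref{l:sub}, summed over dyadic ranges of $\theta$, shows that the box contributes $\lessapprox A_{\min}/A_{\max}\le CR_{\min}/R_{\max}$.
\end{proof}

\subsection{Choice of an orientation}

A \emph{block} of a graph is a maximal connected subgraph that has at least one edge and has no cut vertex of its own. An acyclic orientation is \emph{bipolar} if it has exactly one source and one sink, called the \emph{poles}. The next lemma is a nested version of the $st$-numberings of Lempel--Even--Cederbaum \cite{LEC}.

\begin{lemm}\label{l:bip}
Let $Y$ be a loopless graph consisting of one block, with edges $f_1,\dots,f_N$, and let $a\neq b$ be vertices. There is a bipolar orientation of $Y$ with source $a$ and sink $b$ such that, for every $t$, each block $B$ of $Y_t:=\{f_1,\dots,f_t\}$ is bipolar. Moreover, if $B$ is connected to $a$ in $Y_t$, then its vertex nearest to $a$ in $Y_t$ is a pole of $B$.
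\end{lemm}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. The graph $Y_{N-1}$ is a chain of blocks $B_1,\dots,B_k$, where $c_{l-1}\neq c_l$ are vertices of $B_l$ and $f_N$ joins $c_k$ to $c_0$. After reversing the chain if necessary, choose $i\le j$ with $a\in B_i$, $b\in B_j$ and $j-i$ minimal. We prescribe a source and a sink for each $B_l$.

If $i=j$, orient $B_i$ from $a$ to $b$, and order its vertices compatibly. The other blocks and $f_N$ form a chain between $c_{i-1}$ and $c_i$. Orient this chain consistently from the earlier of these two vertices to the later one.

If $i<j$, then $a\neq c_i$ and $b\neq c_{j-1}$. Orient $B_i$ from $a$ to $c_i$, and $B_j$ from $c_{j-1}$ to $b$. Orient the chain between them from $c_i$ to $c_{j-1}$, and the chain through $f_N$ from $c_{i-1}$ to $c_j$.

In both cases the result is acyclic, with $a$ as its only source and $b$ as its only sink. The vertex $a_l$ of $B_l$ nearest to $a$ in $Y_{N-1}$ is one of the prescribed poles. We choose the orientation of $B_l$ by the induction hypothesis, with $a_l$ in the role of $a$, and reverse it if $a_l$ has to be the sink. For $t<N$, a block of $Y_t$ is a block of some $Y_t\cap B_l$, and any path from $a$ to it in $Y_t$ passes through $a_l$. This completes the induction.
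\end{proof}

Now consider a possibly disconnected graph with leads, and with no cycle shorter than $g\geq2$. Give its edges weights $R_m\geq1$, and its leads the weight $1$. Assume that
\begin{equation}\label{eq:twice}
\text{at each vertex other than a leaf, the largest weight occurs at least twice.}
\end{equation}
For $1\le s<\max R_m$ put $X_s:=\{m:R_m>s\}$. By \eqref{eq:twice}, the only vertices of degree one in $X_s$ are leaves, so $X_s$ contains a trap. Vertices of $X_s$ outside $\partial X_s$ are called \emph{interior}. Given an orientation of the finite edges, put
\[
\sigma(s):=|\partial X_s|-\tfrac12\#\{v\in\partial X_s:v\text{ is a source or a sink of }X_s\}.
\]
We call $s$ \emph{exceptional} if $X_s$ is a disjoint union $B\cup X$ of sets of edges with the following properties. The graph $B$ is a block containing a cycle and has exactly $g$ vertices. One of them, $c$, is interior, the others form $\partial X_s$, and $\partial X\subset\{c\}$.

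\begin{lemm}\label{l:or}
There is an acyclic orientation such that $\sigma(s)\geq\min(|\partial X_s|,g-1)$ for every $s$ that is not exceptional.
\end{lemm}

\begin{proof}
Delete the leads, and add two vertices $a,b$ and an edge $ab$ of infinite weight. Join each original vertex $v$ to both $a$ and $b$ by edges of weight $R_v:=\min_{m\ni v}R_m$, where the minimum includes the leads. The new graph is a block. Enumerate its edges by decreasing weight and apply Lemma \ref{l:bip}.

The edges of weight greater than $s$ form a graph $\widehat X_s$. It consists of $X_s$, the edge $ab$, and the edges joining the interior vertices to $a$ and $b$. One block $B_0$ of $\widehat X_s$ contains $a$, $b$ and all interior vertices, and its poles are $a$ and $b$. If $\widehat X_s=B_0$, then $\sigma(s)=|\partial X_s|$.

Otherwise there is a block $B\neq B_0$ containing at most one cut vertex of $\widehat X_s$, and $B\subset X_s$. Its other vertices are not in $B_0$, so they lie in $\partial X_s$. They are not leaves, and so have degree at least two in $B$. Thus $B$ contains a cycle and has $q\geq g$ vertices.

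If all of them lie in $\partial X_s$, then $\sigma(s)\geq q-1$, because $B$ is bipolar. If not, the cut vertex $c$ is interior. It is then the vertex of $B$ nearest to $a$, and hence a pole. Therefore
\[
\sigma(s)\geq q-\tfrac32+\tfrac12\#\{v\in\partial X_s:v\text{ is not a vertex of }B\}.
\]
This is at least $g-1$ unless $q=g$ and $\partial X_s$ lies in $B$. In that case all vertices of $X=X_s\setminus B$ other than $c$ are interior and lie outside $B$. So $\partial X\subset\{c\}$, and $s$ is exceptional.
\end{proof}

\subsection{Proof of Proposition \ref{p:Q}}

We may assume that $\eta$ is small, and we argue by induction on $M$.

\smallsection{Step 1: reduction at cut vertices}
We show that it suffices to treat graphs for which
\begin{equation}\label{eq:star}
X\subset E,\ \ |\partial X|\le1\quad\Longrightarrow\quad|X|\le1\ \text{ or }\ X=E .
\end{equation}
If $\kappa\geq2$, a non-empty $X$ with $|\partial X|\le1$ is connected and contains no trap. It is then a path from its boundary vertex to a leaf, and hence a single edge, by our assumption on vertices of degree two. So if \eqref{eq:star} fails, we have $\kappa=d=1$, and there is $X$ with $\partial X=\{w\}$ and $2\le|X|<M$.

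Let $G_1$ be $X$ with one lead at $w$. Let $G_2$ be $G$ with $X$ replaced by one pendant edge at $w$. By induction, $|\mathcal Q_\eta(G_i)|\lessapprox\eta^2$ for $i=1,2$. (If $w$ has degree two in $G_2$, we merge its two edges. Their phases add, and $\eta$ changes by a constant factor.)

Let $\alpha=(\alpha',\alpha'')\in\mathcal Q_\eta(G)$, where $\alpha'$ is the part on $X$, and let $z$ satisfy \eqref{eq:Q}. Put $q=\sum_{m\in X}p_{w,m}$ and $y=u_w+iq$. We obtain data $z^1$ on $G_1$ by assigning $\bar y$ to the lead. We obtain data $z^2$ on $G_2$ by assigning $y$ and $|y|$ to the two ends of the new edge, whose phase is taken to be $\arg y$.

Choose dyadic numbers $\rho_i\geq\eta$ with $\rho_i\asymp|z^i|+\eta$, and put $\rho=\min(\rho_1,\rho_2)$ and $h=\eta/\rho$. Then $\rho_1\rho_2\asymp\rho$ and $|y|\le C\rho$. Take $\phi$ in a fixed net of spacing $\asymp h$ on the circle, with $|\phi-\arg y|\le h$. Since $h|y|\le C\eta$, the point $\alpha''$ belongs to
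\[
E_2(\phi):=\{\alpha'':(\alpha'',\psi)\in\mathcal Q_{C\eta/\rho_2}(G_2)\text{ whenever }|\psi-\phi|\le h\}.
\]
Summing over the net, $\sum_\phi h|E_2(\phi)|\le C|\mathcal Q_{C\eta/\rho_2}(G_2)|$.

On $X$, the data satisfy the condition $u_w\sin\phi=q\cos\phi$ up to $O(\eta)$. Together with continuity, this condition can be written as $\bar z_w=\Sigma_wz_w$ with $\Sigma_w$ unitary. Indeed, $\Sigma_w$ is $-1$ on vectors of sum zero and a unimodular number on constants. The conditions at the other vertices have the same form. Hence there is a unitary matrix $V_\phi$, independent of $\alpha'$, such that $\alpha'$ belongs to
\[
E_1(\phi):=\{\alpha'\in\mathcal Q_{C\rho/\rho_1}(G_1):\dist(1,\Spec(e^{i\alpha'}V_\phi))\le C\eta/\rho_1\}.
\]
(If $|z^i|\le\eta$, the set $E_i(\phi)$ is the whole torus for large $C$.) Adding $t$ to all the phases multiplies $e^{i\alpha'}V_\phi$ by $e^{it}$. For $|t|\le\rho/\rho_1$, it maps $\mathcal Q_{C\rho/\rho_1}(G_1)$ into $\mathcal Q_{C'\rho/\rho_1}(G_1)$. On each such line, the spectral condition holds for a set of $t$ of measure $O(\eta/\rho_1)$. Averaging in $t$ gives $|E_1(\phi)|\le Ch|\mathcal Q_{C'\rho/\rho_1}(G_1)|$. Thus
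\[
\sum_\phi|E_1(\phi)|\,|E_2(\phi)|\lessapprox(\rho/\rho_1)^2(\eta/\rho_2)^2\asymp\eta^2 .
\]
There are $\lessapprox1$ choices of $(\rho_1,\rho_2)$, so the proposition holds for $G$. From now on we assume \eqref{eq:star}.

\smallsection{Step 2: a graph with two vertices}
Suppose that $G$ consists of $M\geq3$ edges joining $v$ to $c$, with leads at $v$ only. Then $d=1$. With $p_m=p_{v,m}$, the relations \eqref{eq:Q} give
\[
p_m\sin\alpha_m=u_c+O(\eta),\qquad\sum_Ep_m=O(\eta),\qquad\sum_Ep_m\cos\alpha_m=O(\eta).
\]
At least two of the $|p_m|$ are $\asymp1$, say for $m=1,2$. If $|u_c|\le C_1\eta$, then $\sin\alpha_1$ and $\sin\alpha_2$ are $O(\eta)$, and such $\alpha$ have measure $O(\eta^2)$.

Otherwise, for $C_1$ large, the numbers $t_m=\tan(\alpha_m/2)$ lie in one of $\lessapprox1$ dyadic boxes $|t_m|\asymp A_m$. Put $s_m=\min(A_m,1/A_m)\asymp|\sin\alpha_m|$, so that $s_1\asymp s_2\asymp|u_c|$. Since $p_m(1\mp\cos\alpha_m)=(u_c+O(\eta))t_m^{\pm1}$,
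\[
\Big|\sum t_m\Big|\le\frac{C\eta}{s_1}(1+A_{\max}),\qquad\Big|\sum\frac1{t_m}\Big|\le\frac{C\eta}{s_1}\Big(1+\frac1{A_{\min}}\Big).
\]
We have $d\alpha_m\asymp s_m\,dt_m/A_m$. By Lemma \ref{l:sub}, the measure of such $\alpha$ is
\[
\lessapprox(\eta/s_1)^2(1+A_{\max}^{-1})(1+A_{\min})\prod s_m\le C\eta^2(1+A_3^{-1})(1+A_3)s_3\le C\eta^2 .
\]
We exclude this graph from now on.

\smallsection{Step 3: reduction to a sum over amplitudes}
Let $\alpha\in\mathcal Q_\eta$, with data $z$. The points $tz+y$, where $1/(4\eta)\le t\le1/(2\eta)$ and $y\in\Lambda$, $|y|\le\frac14$, fill a set of volume at least $1/(C\eta)$. They have norm $\asymp1/\eta$ and satisfy \eqref{eq:Q} with $1$ in place of $\eta$. On the other hand, for fixed data,
\[
|\{\alpha_m:|z_{v,m}-e^{i\alpha_m}\bar z_{w,m}|\le1\}|\le C\sum_{n\geq1}n^{-1}\chi_n(z_{v,m})\chi_n(z_{w,m}).
\]
We apply Fubini's theorem and split the sums into dyadic ranges. This bounds $|\mathcal Q_\eta|$ by $\lessapprox1$ terms of the form $C\eta\,\mathcal I$, where
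\[
\mathcal I=\sum_{n_m\asymp R_m}\ \prod_v\Theta_v\big((n_m)_{m\ni v}\big),\qquad\max R_m\asymp1/\eta,
\]
and $n_m=R_m=1$ on the leads. We have to show that $\mathcal I\lessapprox\eta^d$.

Since $\sum p_m=0$ in $\Lambda_v$, we have $\mathcal I=0$ unless the two largest weights are comparable at every vertex other than a leaf. List the weights in increasing order, group consecutive ones whose ratio is at most a large constant, and replace each by the smallest in its group. This changes the weights by bounded factors and ensures \eqref{eq:twice}. In particular, $|\partial X_s|\geq\kappa\geq d$ for $1\le s<\max R_m$.

Choose an acyclic orientation, and regard $\Theta_v$ as an operator from the variables on the incoming edges to those on the outgoing edges. Leads can be put on either side, and we place them so that both sides are non-empty at each vertex with a lead. Taking the vertices in a compatible order expresses $\mathcal I$ as a composition of the operators $\Theta_v\otimes I$. Let $R_v^{\rm in}$ and $R_v^{\rm out}$ be the largest weights on the two sides, with the value $R_v=\min_{m\ni v}R_m$ for an empty side. By Lemma \ref{l:vert},
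\begin{equation}\label{eq:net}
\mathcal I\lessapprox\prod_v\frac{R_v}{(R_v^{\rm in}R_v^{\rm out})^{1/2}}=\exp\Big(-\int_1^{\max R_m}\sigma(s)\,\frac{ds}s\Big).
\end{equation}
The equality holds because $R_v\le s<R_v^{\rm in}$ exactly when $v\in\partial X_s$ and $v$ has an incoming edge in $X_s$, and similarly for outgoing edges. If no $s$ is exceptional, Lemma \ref{l:or} gives $\sigma\geq d$, and so $\mathcal I\lessapprox\eta^d$.

\smallsection{Step 4: exceptional levels}
Suppose that $s_0$ is exceptional, with $X_{s_0}=B\cup X$. By \eqref{eq:star}, $X$ has at most one edge. If $X$ were empty, the interior vertex $c$ would have degree at least three in $B$. This is impossible for $g\geq3$, since then $B$ is a cycle without chords. For $g=2$, \eqref{eq:star} would give $B=E$, the graph of Step 2. So $X$ is a pendant edge $m_0$ at $c$. There is no lead at $c$, because $c$ is interior.

The factor of the leaf of $m_0$ is at most $CR_{m_0}^{-1/2}$. Eliminating $p_{m_0}$ in $\Theta_c$, we find
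\[
\sum_{n_{m_0}}\Theta_c\,\Theta_{\rm leaf}\le\frac C{R_{m_0}}\int_{|u|\le CR_{m_0}}\ \prod_{m\ni c,\ m\neq m_0}R_m^{-1/2}\mu_u(n_m)\,du .
\]
By \eqref{eq:mu}, each factor in this product has $\ell^2$ norm $\lessapprox1$, which is the bound of Lemma \ref{l:vert} for a leaf. Let $G'$ be the graph obtained by deleting $m_0$ and replacing $c$ by a separate leaf for each remaining edge at $c$. Then \eqref{eq:net} holds with $\sigma$ computed for any acyclic orientation of $G'$. The graph $G'$ satisfies \eqref{eq:twice} and has no cycle shorter than $g$. Its level sets are $X_s'=X_s\setminus\{m_0\}$, and $\partial X_s'=\partial X_s\setminus\{c\}$.

We check the two properties needed to apply Lemma \ref{l:or} to $G'$, with the same $g$.

If $s\geq s_0$, then $X_s\subset B\cup\{m_0\}$ contains a trap. It must be a cycle through all $g$ vertices of $B$. So $|\partial X_s'|=g-1\geq d$. Also $X_s'$ contains no cycle, so $s$ is not exceptional for $G'$.

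If $s<s_0$, then $c$ is interior and $|\partial X_s'|=|\partial X_s|\geq d$. Suppose that $s$ were exceptional for $G'$, with $X_s'=B'\cup X'$. All edges at the new leaves would lie in $X'$. Then $X'\cup\{m_0\}$ would have at most one boundary vertex in $G$, would have at least three edges, and would miss $B'$. This contradicts \eqref{eq:star}.

Thus $G'$ has an acyclic orientation with $\sigma\geq d$ throughout, and $\mathcal I\lessapprox\eta^d$. \qed

\section{Proof of Theorem \ref{t:3}}\label{s:3}

As in Barra--Gaspard \cite{BG} and in \cite{CT}, we replace the average over the energy by an average over the torus. Let $n_{\epsilon,t}(\alpha)$ be the number of zeros of $\zeta\mapsto\Delta(\alpha+\zeta\ell)$ with $-t\le\Re\zeta<t$ and $\Im\zeta\geq-\epsilon$. There are no zeros with $\Im\zeta>0$. By compactness, $n_{\epsilon,t}$ is bounded for $\epsilon$ and $t$ in bounded sets.

For fixed $t$, the sets $\{(\alpha,\epsilon)\in[0,2\pi]^E\times(0,\epsilon_0]:n_{\epsilon,t}(\alpha)\geq j\}$ are globally subanalytic. Indeed, they are given by first order formulas in finitely many derivatives of $\Delta$ restricted to a compact set. In particular, $n_{\epsilon,t}$ is Riemann integrable in $\alpha$. Weyl's equidistribution theorem for the line $s\mapsto s\ell$ shows that $\mathcal N(\epsilon)$ exists and that
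\begin{equation}\label{eq:avg}
2t\,\mathcal N(\epsilon)=(2\pi)^{-M}\int_{\TT^E}n_{\epsilon,t}(\alpha)\,d\alpha .
\end{equation}

We use the following theorem of Comte--Lion--Rolin \cite{CLR}; see also \cite[Theorem 1.3]{CM}. If the fibres of a globally subanalytic family of sets have finite volume, this volume is a polynomial in globally subanalytic functions of the parameter and their logarithms. Globally subanalytic functions of one variable have convergent Puiseux expansions at $0+$. So for small $\epsilon$, $\mathcal N(\epsilon)$ is a polynomial in $\log\epsilon$ whose coefficients are convergent Puiseux series. It either vanishes identically or is asymptotic to $C\epsilon^\beta(\log(1/\epsilon))^\nu$, with $C>0$ and $\nu\in\ZZ_{\geq0}$. To prove \eqref{eq:law} it is therefore enough to show that, for small $\eta$,
\begin{equation}\label{eq:two}
C^{-1}\eta^d\le\mathcal N(\eta^2)\lessapprox\eta^d .
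\end{equation}

\smallsection{The upper bound}
Suppose that $n_{\eta^2,\eta}(\alpha)\neq0$. Then $f=e^{i(\alpha+\zeta\ell)}Uf$ for a unit vector $f$, with $|\zeta|\le2\eta$ and $|\Im\zeta|\le\eta^2$. Hence $|Tf|^2=1-|Uf|^2\le C\eta^2$.

Regard $(f,0)$ as incoming amplitudes and $(Uf,Tf)$ as outgoing ones. At each end of an edge or lead, put $u={\rm out}+{\rm in}$ and $p=i({\rm out}-{\rm in})$. These complex Cauchy data have norm $\asymp1$ and satisfy the vertex conditions. They are $O(\eta)$ on the leads. Up to $O(\eta)$, they obey the real linear transfer relations of $-u''=u$ along edges of lengths $\alpha_m$. Their real or imaginary part shows that $\alpha\in\mathcal Q_{C\eta}$. Now \eqref{eq:avg} with $t=\eta$ and Proposition \ref{p:Q} give the upper bound in \eqref{eq:two}.

\smallsection{The lower bound}
We first construct enough embedded eigenvalues. As in \cite{CT}, we start from eigenfunctions supported on a trap.

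\begin{lemm}\label{l:W}
The set $W^o$ contains a smooth submanifold of dimension at least $M-1-d$.
\end{lemm}

\begin{proof}
If $d=g-1$, let $\gamma$ be a shortest cycle and put $X=\gamma$. Otherwise let $\gamma$ be a trap in a connected set $X$ with $|\partial X|=\kappa=d$. Let $v_1,\dots,v_n$ be the vertices of $\gamma$ other than leaves, in order, and let $\beta$ denote the lengths of the edges outside $\gamma$.

For $Y=X$ or $Y=E$, and $f\in\RR^n$, let $u_f^Y$ solve $-u''=u$ on $Y\setminus\gamma$, with value $f_j$ at $v_j$ and with the vertex conditions of the graph $Y$ at its other vertices. For small $\beta$ this problem is coercive, so its solution is unique and analytic in $\beta$.

Take a shortest path from $\{v_j\}$ to a vertex carrying a lead. Its maximal initial segment in $Y$ ends at a vertex $w_Y\in\partial Y$. Give the edges of the path length $t\theta$, and the other edges outside $\gamma$ length $t$. As $t\to0$, the vertex values of $u_f^Y$ tend to those of the harmonic extension of $f$ for the resistances $\theta$ and $1$. Comparison with a function that is constant on the path bounds the energy of this extension independently of $\theta$. So its oscillation along the initial segment is $O(\theta^{1/2})$. Consequently there is a non-empty open set $\Omega$ of small $\beta$ on which
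\begin{equation}\label{eq:sign}
u_\sigma^Y(w_Y)\neq0\qquad\text{for all }\sigma\in\{\pm1\}^n,\quad Y=X,E .
\end{equation}

Fix $\sigma$. Give the edge of $\gamma$ between consecutive vertices $v_j,v_{j+1}$ the phase $0$ if $\sigma_j=\sigma_{j+1}$, and $\pi$ otherwise. Give pendant edges of $\gamma$ the phase $\pi/2$. For $\beta\in\Omega$, call the resulting point of $\TT^E$ a base point. There is an eigenfunction supported on $\gamma$ which vanishes at $v_j$ and has derivative $\sigma_j$ there. Any eigenfunction at a base point has values $c\sigma_j$ at the $v_j$, and so equals $cu_\sigma^E$ outside $\gamma$. It vanishes at $w_E$, so $c=0$ by \eqref{eq:sign}. It is then supported on $\gamma$ and determined by one derivative. Thus base points lie in $W^o$, which is open in $W$. If $d=g-1$, they already form a manifold of dimension $M-g$, and we are done.

In the other case, put $Z_\beta=\{f:u_f^X|_{\partial X}=0\}$. After shrinking $\Omega$, these spaces form an analytic vector bundle of rank at least $n-\kappa$. By \eqref{eq:sign}, $Z_\beta$ contains no sign vector. For small $f\in Z_\beta$ we extend $u_f^X$ by zero outside $X$, and then continue it along $\gamma$, as follows.

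Let $q_j$ be the sum of the outgoing derivatives of $u_f^X$ at $v_j$. The derivatives $p_j^-$ and $p_j^+$ along $\gamma$, just before and after $v_j$, have to satisfy
\[
p_j^+=p_j^--q_j,\qquad f_j^2+(p_j^+)^2=f_{j+1}^2+(p_{j+1}^-)^2 .
\]
Starting from $p_1^-=\sigma_1$, we solve these equations with $p_j^\pm$ close to $\sigma_j$. The Cauchy data then determine the phases on $\gamma$ smoothly, including those of pendant edges. If $\gamma$ is a path, there is no further condition. If it is a cycle, the solution closes up exactly when
\[
\sum_jq_j(p_j^++p_j^-)=0 .
\]
This condition is void if $q$ vanishes on the whole bundle. If not, its linearization $2\sum\sigma_jq_j$ is non-zero on some $Z_{\beta_0}$ for a suitable $\sigma$, and it defines a smooth hypersurface through $(\beta_0,0)$.

For both kinds of trap we obtain a manifold of pairs $(\beta,f)$, of dimension at least $M-1-\kappa$, and a map from it to $W$ that sends $(\beta_0,0)$ to a base point. At this point the phase between $v_j$ and $v_{j+1}$ has differential $\sigma_{j+1}df_{j+1}-\sigma_jdf_j$. These differentials vanish simultaneously only on multiples of $\sigma$, and $\sigma\notin Z_{\beta_0}$. So the map is an immersion there, and the lemma follows.
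\end{proof}

The $\eta$-neighbourhood of $W$, in the maximum norm, is contained in $\mathcal Q_\eta$. By Proposition \ref{p:Q}, every submanifold in $W$ has codimension at least $d+1$. Together with the lemma, this gives $\dim W^o=M-1-d$.

Let $W'$ be a closed ball in the manifold of Lemma \ref{l:W}. For $\alpha\in W'$, the number $1$ is a geometrically simple eigenvalue of the contraction $Ue^{i\alpha}$. It is therefore algebraically simple, and its unit eigenvector $f$ is also an eigenvector of the adjoint. For positive lengths $\ell'$, the derivative of this eigenvalue in the direction $\ell'$ is $i\langle\ell'f,f\rangle\neq0$. So $\zeta=0$ is a simple zero of $\Delta(\alpha+\zeta\ell')$. By compactness, it is the only zero in a disc $D(0,r)$, with $r$ independent of $\alpha\in W'$ and of $\ell'$ near $\ell$.

Suppose that $\lambda$ is large and that $\lambda\ell$ is within $\eta$ of $W'$ in $\TT^E$. Choose $\ell'$ with $\lambda\ell'\in W'$ and $\lambda|\ell'-\ell|\le\eta$. We apply Theorem \ref{t:1} to the graph with lengths $\ell'$ and to $a_m=\log(\ell_m'/\ell_m)$. Here $\tau\le C$ and $\delta\le C\eta$, uniformly in $\lambda$. By \eqref{eq:sum}, $P$ has a resonance within $C\eta$ of $\lambda$ with imaginary part at least $-C\eta^2$.

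By equidistribution, such $\lambda$ have lower density at least $\eta^{d+1}/C$. Each resonance accounts for an interval of $\lambda$ of length $O(\eta)$. Hence $\mathcal N(C\eta^2)\geq\eta^d/C$, which is the lower bound in \eqref{eq:two}. The last assertion of the theorem is proved in Example 3. \qed

\medskip\noindent
{\bf Example 2.} Glue two copies of the complete graph on four vertices at one vertex. Attach a lead to each of the other three vertices of the first copy. The second copy contains a cycle and has one boundary vertex, so $d(G)=\kappa=1$. The formula in \eqref{eq:conj} gives $\min(2,3)=2$.

\medskip\noindent
{\bf Example 3.} Take a path $v_1,\dots,v_n$ with phase $\theta_j$ on the edge $v_{j-1}v_j$. Attach a pendant edge with phase $\beta_j$ at each $v_j$, a second pendant edge with phase $\alpha_0$ at $v_1$, and a lead at $v_n$. Here $d=1$. We claim that $\nu\geq n-1$.

For an outgoing solution, let $y_j$ be the value of $u'/u$ just after $v_j$, in the direction of the lead. Let $x_j$ be the value of $u/u'$ just before $v_j$. Then
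\[
y_n=i,\qquad x_j=\frac{\cos\beta_j}{\sin\beta_j+y_j\cos\beta_j},\qquad y_{j-1}=\frac{\cos\theta_j+x_j\sin\theta_j}{x_j\cos\theta_j-\sin\theta_j},
\]
and $\Delta$ vanishes wherever $\Psi:=\cot\alpha_0+x_1$ does. Near the point where all phases equal $\pi/2$ these functions are analytic, and at that point $\Psi=0$ and $d\Psi=-d\alpha_0-d\beta_1$. So for real $\alpha$ near this point, $\Delta(\alpha+\zeta\ell)$ has a zero with $|\zeta|\le C|\Psi(\alpha)|$.

For real phases the recursion gives $|\Im\Psi|\asymp\prod_j\cos^2\beta_j$. The set of $\beta$ where this is less than a small multiple of $\epsilon$ has measure $\asymp\epsilon^{1/2}(\log(1/\epsilon))^{n-1}$. For each such $\beta$ and each $\theta$ near the point, $|\Re\Psi|$ is less than a small multiple of $\epsilon$ on an interval of $\alpha_0$ of length $\asymp\epsilon$. Now \eqref{eq:avg} with $t=\epsilon$ gives
\[
\mathcal N(\epsilon)\geq C^{-1}\epsilon^{1/2}\big(\log(1/\epsilon)\big)^{n-1}.
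\]
Thus the pure power law in \eqref{eq:conj} already fails for $n=2$, a tree with four finite edges and one lead.

\end{document}
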